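\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\SP}{\ensuremath{\mathsf{\#P}}}
\newcommand{\PERT}{\ensuremath{\mathrm{PERT}}}
\newcommand{\PASS}{\ensuremath{\mathrm{PASSAGE}}}
\newcommand{\indeg}{\operatorname{indeg}}
\newcommand{\outdeg}{\operatorname{outdeg}}
\newcommand{\cut}{\operatorname{cut}}

\newtheorem{defi}{Definition}[section]
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Complexity of Markovian PERT Networks\\ and First-Passage Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two classical quantities of networks with independent,
exponentially distributed lengths: the expected completion time of a PERT
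network and the expected length of a shortest $s$--$t$ path. Both can be
computed from the exponentially large Markov chains of Kulkarni and Adlakha
(1986) and Kulkarni (1986), and the known hardness proofs for stochastic
networks do not cover them. We prove that both are \SP-hard, even if all
rates equal~$1$. Under the Exponential Time Hypothesis, neither can be
computed in time $2^{o(m)}$ for $m$ activities or edges. So the Markov chain
method is optimal up to the constant in the exponent. The same lower bounds
hold for the probability of meeting a deadline. For PERT networks we extend
the \SP-hardness to identically distributed durations from a large class of
fixed continuous distributions, including the uniform, triangular and normal
distributions and the beta and gamma distributions with rational parameters.
\end{abstract}

\section{Introduction}

PERT was introduced to plan projects whose activities have uncertain
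durations \cite{MRCF59}. An activity starts when all its predecessors have
finished, so the completion time of the project is the length of a longest
path in a network with random lengths. The corresponding shortest path
quantity is the passage time of first-passage percolation \cite{HW65}.

In both settings the exponential distribution has a special role, because it
makes the process Markovian. The state is the set of finished activities in
the first case and the set of reached vertices in the second. The second
process is also the standard susceptible--infected epidemic on a graph.
Kulkarni and Adlakha \cite{KA86} and Kulkarni \cite{Kul86} used these chains
to compute distributions and expectations exactly. Markovian PERT networks
have since become a basic model for exact methods in stochastic project
scheduling, see for example \cite{CLL10}. The chains have exponentially many
states, and we ask whether this cost can be avoided.

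\subsection{Previous work}

Hagstrom \cite{Hag88} proved that the distribution function and the mean of
the completion time are \SP-hard to compute for durations with finitely many
values. For shortest paths, lengths in $\{0,1\}$ capture two-terminal
reliability, which is \SP-hard \cite{Val79b}. Akrida et al.\ \cite{Akr20}
proved \SP-hardness of the expected arrival time in memoryless temporal
graphs, which amounts to geometrically distributed lengths. These reductions
use the atoms of a distribution as Boolean switches, and networks with
exponential lengths have no atoms.

For uniform lengths whose ranges are given in binary, the distribution
function is \SP-hard already on a path, where it is the volume of a knapsack
polytope \cite{DF88}. Here the hardness comes from the large parameters. For
standard exponential lengths, Ando \cite{And19} computes the distribution of
the longest path in polynomial time if the treewidth is bounded. To our
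knowledge, the complexity of the exponential case on general networks has
remained open, for longest as well as for shortest paths.

Our proofs rely on the hardness of counting linear extensions
\cite{BW91,DP20} and on the relation between linear extensions and volumes
\cite{Sta86}. We use interpolation as in \cite{Val79b}, together with
parallel and series copies as in \cite{JVW90} and cloning and combs as in
\cite{BH08}. Arenas, Schild and Subercaseaux \cite{ASS26} recently proved
that counting linear extensions is \SP-hard for N-free posets of height
three. The case $p=1$ of our Lemma~\ref{lem:volume} is essentially their
theorem. Like them, we interpolate a rational function of a gadget size and
then evaluate it where no gadget exists.

\subsection{Our results}

We show that the expectations of a few modified networks determine the whole
Laplace transform of the completion or passage time
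(Theorem~\ref{thm:probe}). We then construct networks for which the poles of
this transform reveal the number of linear extensions of a poset, the vertex
cover number of a graph, or its maximum cut
(Theorems~\ref{thm:balance}--\ref{thm:comb}).

It follows that both expectations are \SP-hard for standard exponential
lengths, already for posets of height two and for simple graphs. Under the
Exponential Time Hypothesis (ETH) neither has a $2^{o(m)}$ time algorithm,
whereas the Markov chains give time $2^m m^{O(1)}$ (Theorem~\ref{thm:main}).
The lower bounds carry over to deadline probabilities
(Corollary~\ref{cor:deadline}).

For completion times, hardness does not depend on the Markov property. It
holds for every distribution with finite mean whose distribution function
starts from $0$ with a convergent Puiseux series, and for the normal
distribution (Theorem~\ref{thm:general}). All our results concern exact or
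high-precision evaluation. An inverse polynomial error can be achieved by
simulation in the exponential case.

\section{Preliminaries}

\subsection{Stochastic Networks}

A \emph{project} is a finite poset, whose elements are called activities. A
\emph{graph network} is a connected simple graph with two distinct,
non-adjacent terminals $s$ and $t$. We call both \emph{networks}. The
\emph{size} $m$ is the number of activities or edges. These carry independent
and identically distributed lengths. Until Section~\ref{sec:general}, the
lengths are exponential with rate~$1$.

\begin{defi}
For a project, $T$ is the largest total length of a maximal chain. For a
graph network, $T$ is the smallest total length of an $s$--$t$ path. We write
$\sigma(x)=\Pr[T>x]$ and $\varphi(z)=\E e^{-zT}$.
\end{defi}

A \emph{state} of a project is a down-set $U$ of finished activities. Put
$r(U,v)=1$ if $v$ is minimal outside $U$, and $r(U,v)=0$ otherwise. A state
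of a graph network is a set $U$ of reached non-terminal vertices. For
$v\notin U\cup\{s\}$, let $r(U,v)$ be the number of edges between
$U\cup\{s\}$ and $v$. In both cases let $c(U)=\sum_v r(U,v)$.

A \emph{run} is a sequence $v_1,\dots,v_\ell$ such that all
$r(U_i,v_{i+1})$ are positive, where $U_i=\{v_1,\dots,v_i\}$, and which stops
when all activities are finished or when $v_\ell=t$, respectively. By
memorylessness, the process stays in $U$ for an exponential time of rate
$c(U)$ and then, independently of this time, adds $v$ with probability
$r(U,v)/c(U)$. This gives the following formula, which also holds for
connected multigraphs with any two distinct terminals.

\begin{lem}[\cite{KA86,Kul86}]
We have
\begin{equation}\label{eq:runs}
\varphi(z)=\sum_{\text{runs}}\ \prod_{i=0}^{\ell-1}
\frac{r(U_i,v_{i+1})}{z+c(U_i)}.
\end{equation}
\end{lem}

Here $\ell\le m$ and $1\le c(U_i)\le m$. We regard $\varphi$ as a rational
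function on the complex plane.

\subsection{Evaluating Expectations}

For a fixed length distribution $F$, the problem $\PERT(F)$ is the following.
\begin{description}
\item[Input] A project and an integer $b$ in unary
\item[Output] A rational number within $2^{-b}$ of $\E T$
\end{description}
We write $\PERT$ if $F$ is exponential with rate $1$, and $\PASS$ for the
same problem on graph networks. Hardness refers to polynomial time Turing
reductions.

\begin{rem}\label{rem:upper}
In the exponential case, the expected remaining time $R(U)$ satisfies
\[
c(U)R(U)=1+\sum_v r(U,v)R(U\cup\{v\}),
\]
with $R=0$ at the end of a run. So $\E T$ can be computed exactly in time
$2^m m^{O(1)}$. Unrolling the recurrence writes $(m!)^m\,\E T$ as a sum, over
the proper initial segments of runs, of non-negative integers computable in
polynomial time. Hence $(m!)^m\,\E T$ is a \SP\ function. In particular it is
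an integer, and a polynomially large $b$ gives $\E T$ exactly.
\end{rem}

\section{Network Transformations}

Our first transformation recovers $\varphi$ from expectations. The other three
place combinatorial information in the poles of $\varphi$. Put
$p_j(x)=\sum_{i<j}x^i/i!$, with $p_0=0$. A sum of $j$ lengths exceeds $x\ge0$
with probability $e^{-x}p_j(x)$.

\subsection{Adding Probes}

\begin{thm}\label{thm:probe}
For a network of size $m$, the function $\varphi$ can be computed in
polynomial time from the values $\E T$ of polynomially many networks of the
same kind and of size $O(m)$. For a project of height two, one may instead use
projects of height at most two and size $O(m^2)$.
\end{thm}

\begin{proof}
Let $\psi(z)=\int_0^\infty\sigma(x)e^{-zx}\,dx=(1-\varphi(z))/z$. By
\eqref{eq:runs} and $\varphi(0)=1$, the function
$\psi(z)\prod_{c=1}^m(z+c)^m$ is a polynomial of degree less than $m^2$. By
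Hermite interpolation it suffices to find
\begin{equation}\label{eq:hermite}
(-1)^i\psi^{(i)}(k+1)=\int_0^\infty\sigma(x)\,x^ie^{-(k+1)x}\,dx
\qquad(0\le i,k<m).
\end{equation}

Consider a project. Place next to it a probe consisting of $k$ isolated
activities and a chain of $j$ activities. If $Y$ is the completion time of the
probe, then
\begin{equation}\label{eq:maxprobe}
\E\max(T,Y)-\E Y=\int_0^\infty\sigma(x)\,(1-e^{-x})^k
\bigl(1-e^{-x}p_j(x)\bigr)\,dx.
\end{equation}
Both terms on the left are expectations of projects. Subtracting the case
$j=i+1$ from the case $j=i$ gives the integral of $\sigma$ against
$(1-e^{-x})^ke^{-x}x^i/i!$. Binomial inversion in $k$ yields
\eqref{eq:hermite}. For the claim about height two, use only $j=0$ and
$k\le m^2$. This yields $\psi(0),\dots,\psi(m^2)$, which also
determine~$\psi$.

Consider a graph network. Join $s$ and $t$ by $k$ new paths with
$d\in\{2,3\}$ edges each and by one new path with $j\ge1$ edges. The graph
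remains simple. Its terminals are adjacent if $j=1$, but this case can be
omitted, as we explain below. If $Y$ is the length of the shortest new path,
then
\[
\E\min(T,Y)=\int_0^\infty\sigma(x)\,e^{-(k+1)x}p_d(x)^k p_j(x)\,dx.
\]
Linear combinations over $1\le j\le 3m+3$ replace $p_j$ by any polynomial of
degree at most $3m+2$. The polynomials $p_2=1+x$ and $p_3=1+x+x^2/2$ are
coprime. So we can compute rational polynomials $A,B$ of degree at most $2k$
with $Ap_2^k+Bp_3^k=1$. Taking the multipliers $x^iA$ and $x^iB$ and adding
the results gives \eqref{eq:hermite}.

Finally, a query with adjacent terminals can be replaced as follows. Attach a
pendant vertex to $s$ and make it the new first terminal. This increases the
expectation by exactly~$1$.
\end{proof}

\subsection{Balancing a Digraph}

Let $e(D)$ denote the number of topological orderings of an acyclic digraph
$D$, and likewise the number of linear extensions of a poset.

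\begin{thm}\label{thm:balance}
Given a simple acyclic digraph $D$, we can compute in polynomial time a graph
network, integers $c_0,N$ and a rational $\kappa>0$ such that
\[
\lim_{z\to-c_0}(z+c_0)^{N+1}\varphi(z)=\kappa\,e(D).
\]
\end{thm}

\begin{proof}
Let $D$ have $n$ vertices. Add new vertices $s$ and $t$. For every vertex $v$
of $D$ add $\outdeg_D(v)+1$ new directed paths from $s$ to $v$, each with at
least one inner vertex and with $n$ inner vertices in total. In the same way
add $\indeg_D(v)+1$ paths from $v$ to $t$ with $n$ inner vertices in total.
The resulting digraph $D'$ is acyclic, and each of its $N=n+2n^2$
non-terminal vertices has equal indegree and outdegree. Our network is the
underlying undirected graph. Put $c_0=\outdeg(s)=\indeg(t)$.

For every state $U$, the number of arcs leaving $U\cup\{s\}$ exceeds the
number of arcs entering it by $c_0$. Hence $c(U)\ge c_0$, with equality
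exactly if no arc enters $U\cup\{s\}$. A run has at most $N+1$ steps. So it
contributes to the limit exactly if it lists all non-terminal vertices in
topological order and then $t$. In such a run
$r(U_i,v_{i+1})=\indeg_{D'}(v_{i+1})$. The limit is therefore
$e(D')\prod_{v\ne s}\indeg_{D'}(v)$.

Now $e(D')/N!$ is the volume of the set of points of $[0,1]^N$ whose
coordinates increase along arcs. Integrating out the $l$ inner vertices of a
new path gives $x_v^l/l!$ if the path ends in $v$, and $(1-x_v)^l/l!$ if it
starts in $v$. Up to the factorials, the remaining integrand is
$\prod_v x_v^n(1-x_v)^n$. It is symmetric, so every ordering of the $n$
remaining coordinates contributes equally. Thus
\[
\frac{e(D')}{N!}=\Bigl(\prod_{\text{new paths}}\frac1{l!}\Bigr)
\Bigl(\frac{n!^2}{(2n+1)!}\Bigr)^{n}\,\frac{e(D)}{n!}.\qedhere
\]
\end{proof}

\subsection{Adding a Final Stage}

The previous construction has quadratic size. Tight lower bounds need linear
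size, and for this we use the position of a pole instead of its coefficient.

Let $H=(V,E)$ be a simple graph with $n$ vertices and $h\ge1$ edges. The
project $P_k$ has one activity for every vertex and one for every edge, and
each edge comes after its two endpoints. In addition there is a \emph{final
stage}, the disjoint union of $k$ single activities and a chain of $n$
activities. The final stage comes after all vertex activities and is unrelated
to the edge activities.

\begin{thm}\label{thm:stage}
The vertex cover number of $H$ can be computed in polynomial time from the
functions $\varphi$ of the projects $P_k$ with $n\le k<2n+h$.
\end{thm}

\begin{proof}
For $U\subseteq V$ let $f(U)=n-|U|+|E(H[U])|$. If $U\ne V$ is the set of all
finished activities, then $c(U)=f(U)$. Define
\[
A(z)=\sum_{v_1,\dots,v_n}\ \prod_{i=0}^{n-1}\frac1{z+f(U_i)},
\]
where the sum runs over all orderings of $V$.

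Fix $k$ and put $c^*=h+k+1>n+h$. The runs that begin with all $n$ vertex
activities contribute $A(z)\chi(z)$ to \eqref{eq:runs}. Here $\chi$ is the
transform of the project consisting of $h+k$ isolated activities and a chain
of $n$ activities. Its distribution function is
\[
(1-e^{-x})^{h+k}\bigl(1-e^{-x}p_n(x)\bigr).
\]
By expanding this product we can compute $\chi$. The coefficient of
$e^{-c^*x}$ is $\pm p_n(x)$, so $\chi$ has a pole of order exactly $n$
at~$-c^*$.

In every other run, some edge activity finishes before the last vertex
activity. Such a run has $c\le n+h$ while a vertex activity is unfinished, and
$c\le h+k$ afterwards. Hence $\varphi-A\chi$ has no pole at $-c^*$, and
neither has $A$. Consequently $\varphi/\chi$ and $A$ have the same first $n$
Taylor coefficients at~$-c^*$.

We obtain these coefficients at $n+h$ distinct points. They determine $A$,
because $A(z)\prod_{c=1}^{n+h}(z+c)^n$ is a polynomial of degree less than
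$n(n+h)$.

Let $\tau=\min_{U\neq V}f(U)$. All terms of $A$ are positive for real
$z>-\tau$, and at least one tends to infinity as $z$ decreases to $-\tau$. So
$-\tau$ is the rightmost pole of $A$. The set $V\setminus U$, together with
one endpoint of each edge inside $U$, is a vertex cover of size at most
$f(U)$. Conversely, if $U$ is the complement of a minimum vertex cover, then
$U\ne V$ and $f(U)$ is the size of that cover. Hence $\tau$ is the vertex
cover number.
\end{proof}

\subsection{Adding Combs and Terminals}

Let $H$ be a simple graph with $n$ vertices. Attach one pendant vertex to each
vertex of $H$. Call the result $H'$ and its vertex set $V$, so $|V|=2n$. Let
$G$ arise from $H'$ by adding terminals $s$ and $t$, each adjacent to all
of~$V$.

\begin{thm}\label{thm:comb}
If $M$ is the size of a maximum cut of $H$, then the leftmost pole of the
function $\varphi$ of $G$ is $-(3n+M)$.
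\end{thm}

\begin{proof}
Write $\cut(U)$ for the number of edges of $H'$ leaving $U\subseteq V$. Then
$c(U)=2n+\cut(U)$. A maximum cut of $H'$ has $M+n$ edges and separates every
vertex of $H$ from its pendant vertex. So the maximum of $c$ is $c^*=3n+M$,
and every set attaining it has exactly $n$ elements. Let $\mathcal M$ be the
family of these sets. It is closed under complements. By \eqref{eq:runs} there
is no pole to the left of $-c^*$. We must show that the terms with a pole at
$-c^*$ do not cancel.

For $U\in\mathcal M$ put
\[
A_U(z)=\sum_{v_1,\dots,v_n}\ \prod_{i=0}^{n-1}
\frac{r(U_i,v_{i+1})}{z+c(U_i)},
\]
where the sum runs over all orderings of $U$. The numerators are positive, and
$c(U_i)<c^*$ because $|U_i|<n$. Thus $A_U(-c^*)$ is non-zero and has sign
$(-1)^n$.

A run visits at most one member of $\mathcal M$. Hence
$\varphi-\sum_{U\in\mathcal M}A_U\varphi_U$ has no pole at $-c^*$, where
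$\varphi_U$ is the transform of the passage time between $t$ and the vertex
obtained by contracting $U\cup\{s\}$.

Passage times are symmetric in the terminals, so we may expand $\varphi_U$ by
\eqref{eq:runs} \emph{starting from $t$}. The states are now the sets
$W\subseteq V\setminus U$. As $s$ and $t$ have the same neighbours, the total
rate of $W$ is $c(W)$, and the rate of adding $v\in V\setminus(U\cup W)$ is
$r(W,v)$. The only state of rate $c^*$ is $W=V\setminus U$. From there the
only possible step ends the run and has rate $c^*$. So the residue of
$\varphi_U$ at $-c^*$ is $c^*A_{V\setminus U}(-c^*)$, and the residue of
$\varphi$ is
\[
c^*\sum_{U\in\mathcal M}A_U(-c^*)\,A_{V\setminus U}(-c^*)>0.\qedhere
\]
\end{proof}

\section{Complexity of Networks with Exponential Lengths}

\subsection{Identifying hard problems}

\begin{thm}[\cite{BW91,DP20}]\label{thm:le}
Computing $e(P)$ for a poset $P$ is \SP-hard, even if $P$ has height two.
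\end{thm}

ETH asserts that for some $\delta>0$, 3-SAT with $n$ variables cannot be
decided in time $O(2^{\delta n})$. We use the following standard consequence.

\begin{thm}[\cite{IPZ01}]\label{thm:eth}
Under ETH, neither the vertex cover number nor the size of a maximum cut of a
simple graph with $n$ vertices and $h$ edges can be computed in time
$2^{o(n+h)}$.
\end{thm}

This follows from the sparsification lemma of \cite{IPZ01} and the textbook
reductions of linear size. For maximum cuts, use the reduction through
not-all-equal satisfiability \cite[Chapter~9]{Pap94} and subdivide every edge
twice to obtain a simple graph.

\subsection{Reducing from hard problems}

\begin{prop}\label{prop:sharp}
$\PERT$ is \SP-hard on projects of height at most two, and $\PASS$ is
\SP-hard.
\end{prop}

\begin{proof}
The runs of a project $P$ of size $m$ are its linear extensions, so
\eqref{eq:runs} gives $\lim_{z\to\infty}z^m\varphi(z)=e(P)$. Apply
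Theorems~\ref{thm:probe} and~\ref{thm:le}. For $\PASS$, apply
Theorem~\ref{thm:balance} to the Hasse diagram of $P$, and compute $\varphi$
by Theorem~\ref{thm:probe}.
\end{proof}

\begin{prop}\label{prop:eth}
Under ETH, neither $\PERT$ nor $\PASS$ can be solved in time
$2^{o(m)}b^{O(1)}$.
\end{prop}

\begin{proof}
For a graph with $n$ vertices and $h$ edges, the networks in
Theorems~\ref{thm:stage} and~\ref{thm:comb} have size $O(n+h)$. By
Theorem~\ref{thm:probe} and Remark~\ref{rem:upper}, their transforms can be
computed with polynomially many queries of size $O(n+h)$ and polynomial
precision $b$. An algorithm as in the statement would thus contradict
Theorem~\ref{thm:eth}.
\end{proof}

\subsection{Summing up}

Remark~\ref{rem:upper} and Propositions~\ref{prop:sharp} and~\ref{prop:eth}
give our main result. Its lower bounds apply all the more if the rates are
part of the input.

\begin{thm}\label{thm:main}
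Let all lengths be independent and exponential with rate $1$. The following
statements hold for the expected completion time of a project with $m$
activities, and for the expected $s$--$t$ distance in a simple graph with $m$
edges.
\begin{enumerate}
\item Multiplied by $(m!)^m$, it is a \SP-complete function under Turing
reductions. For projects, height two suffices.
\item It can be computed in time $2^m m^{O(1)}$.
\item Under ETH, it cannot be computed in time $2^{o(m)}$. \qed
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:deadline}
For both kinds of networks, computing $\Pr[T\le k]$ within $2^{-b}$ for a
given integer $0\le k<m^2$ is \SP-hard. Under ETH it cannot be done in time
$2^{o(m)}b^{O(1)}$.
\end{cor}

\begin{proof}
Partial fractions in \eqref{eq:runs} give
$\sigma(x)=\sum_{c=1}^m\sum_{i<m}a_{c,i}x^ie^{-cx}$. The values $\sigma(k)$
for $0\le k<m^2$ form a linear system for the $a_{c,i}$. Its matrix is a
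confluent Vandermonde matrix, with determinant
\[
\pm\prod_{c,i}i!\,e^{-ci}\prod_{c<c'}(e^{-c}-e^{-c'})^{m^2}.
\]
The entries and the reciprocal of the determinant are at most $2^{m^{O(1)}}$
in absolute value. By Cramer's rule, polynomially many bits of the $\sigma(k)$
give $\E T=\sum a_{c,i}\,i!/c^{i+1}$ to any prescribed polynomial number of
bits.
\end{proof}

\section{Hardness of PERT for Other Distributions}\label{sec:general}

For other distributions the Laplace transform need not be rational. We replace
interpolation by a numerical inversion of moments.

\begin{defi}
A distribution function $F$ with finite mean is \emph{admissible} if there are
a real number $a$, positive integers $p,q$ and a function $g$, analytic at $0$
with $g(0)>0$, such that $F(a+u^q)=u^pg(u)$ for all sufficiently small
$u\ge0$.
\end{defi}

Exponential, uniform and triangular distributions are admissible. So are beta,
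gamma and Weibull distributions with rational shape parameters.

An \emph{arc project of depth three} is the poset of the arcs of an acyclic
multidigraph in which every arc lies on an $s$--$t$ path and every such path
has three arcs. This is the activity-on-arc form of PERT, without dummy
activities. For such a project $N$, let $v_p(N)$ be the probability that
$T\le1$ when the lengths have distribution function $x^p$ on $[0,1]$.

\begin{lem}\label{lem:volume}
For every fixed integer $p\ge1$, computing $v_p(N)$ within $2^{-b}$, with $b$
in unary, is \SP-hard.
\end{lem}

\begin{lem}\label{lem:moments}
Fix an integer $r\ge1$. Let $1\le\nu\le B$ be integers, and let $\mu$ be a
measure on $[0,1]$ of total mass at most $2^B$. Suppose that, in the variable
$\tau=y^{1/r}$, it has density $\tau^{\nu-1}h(\tau)$ on $0\le\tau\le1/B$,
where $h$ is analytic with $|h|\le2^B$ on the complex disc $|\tau|\le1/B$.
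Then $h(0)$ can be computed within $2^{-B}$ in time $B^{O(1)}$, given $\nu$,
$B$ and the first $B^{O(1)}$ moments $\int y^j\,d\mu$ to $B^{O(1)}$ bits.
\end{lem}

\begin{thm}\label{thm:general}
For every admissible $F$, the problem $\PERT(F)$ is \SP-hard on arc projects
of depth three. For the standard normal distribution, $\PERT(F)$ is \SP-hard
on projects of height two.
\end{thm}

\begin{proof}
Write $F_N$ for the distribution function of the completion time of a project
$N$. Let $\Pi$ be a chain, and let $E_j$ be the expected completion time of
$N$ placed next to $j$ copies of $\Pi$. Then
\begin{equation}\label{eq:clone}
E_{j+1}-E_j=\int_{-\infty}^{\infty}F_\Pi(x)^j\,d\rho(x),\qquad
d\rho(x)=F_N(x)\bigl(1-F_\Pi(x)\bigr)\,dx.
\end{equation}

\emph{Admissible distributions.} Let $N$ be an arc project of depth three with
$m$ arcs, and let $\Pi$ be a path with three arcs. Adding copies of $\Pi$
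preserves the depth. Shifting all lengths does not change $E_{j+1}-E_j$, so we
may assume $a=0$. Replacing each arc by $q$ parallel arcs simulates the
distribution $F^q$. After renaming $g^q$ as $g$, we may therefore assume
$F(x)=x^pg(x^{1/q})$ for small $x\ge0$. The density there is
$px^{p-1}g_1(x^{1/q})$, where $g_1$ is analytic at $0$ and $g_1(0)=g(0)$.

Let $\Omega$ be the set of $\eta\in[0,1]^m$ whose sum along every $s$--$t$
path is at most $1$. Scaling gives, for small $u\ge0$,
\[
F_N(u^q)=u^{pqm}A_N(u),\qquad
A_N(u)=\int_\Omega\prod_e p\eta_e^{p-1}g_1(u\eta_e^{1/q})\,d\eta.
\]
The function $A_N$ is analytic and bounded by $2^{O(m)}$ on a disc that
depends only on $F$, and $A_N(0)=g(0)^mv_p(N)$.

Put $r=3pq$ and $\tau=F_\Pi(u^q)^{1/r}=uA_\Pi(u)^{1/r}$. Near $0$ this map has
an analytic inverse $u(\tau)$, which does not depend on $N$. Let $\mu$ be the
image of $\rho$ under $y=F_\Pi(x)$. By \eqref{eq:clone} the oracle gives its
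moments, and its mass is at most the expected length of $\Pi$. Near $0$ its
density in $\tau$ is $\tau^{\nu-1}h_N(\tau)$, where $\nu=pqm+q$ and
\[
h_N(\tau)=q\,\bigl(u(\tau)/\tau\bigr)^{\nu-1}A_N(u(\tau))\,
(1-\tau^r)\,u'(\tau).
\]
So Lemma~\ref{lem:moments} applies with $B=C(m+b)$, for a sufficiently large
constant $C$ depending only on $F$. Let $w=v_p(\Pi)=p!^3/(3p)!$. As
$u'(0)=(g(0)^3w)^{-1/r}$, we get
\[
h_N(0)=q\,g(0)^{-1/p}\,w^{-1/(3p)}\cdot w^{-m/3}\,v_p(N).
\]
Hence $v_p(N)=w^{m/3}h_N(0)/h_\Pi(0)$. The denominator is a positive constant,
which we obtain by the same procedure with $N=\Pi$. Lemma~\ref{lem:volume}
completes this case.

\emph{The normal distribution.} Let $N$ be a poset of height two with $m$
elements. Isolated elements change $e(N)$ by a known factor, so we assume that
there are none. Denote the lengths by $X_v$ and their density by $\phi$. The
event $T\le0$ says that $X_u\le-X_v$ whenever $u<v$. By symmetry of $\phi$, it
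has probability $e(N)/m!$. Moreover,
\[
F_N(x)=\int_{\{\eta\,:\,\eta_u+\eta_v\le0\text{ for all }u<v\}}
\ \prod_v\phi(\eta_v+x/2)\,d\eta .
\]
This is an entire function of $x$, bounded by $e^{m/8}$ for $|x|\le1$.

Let $\Pi$ be a chain of two activities, and let $x(\tau)$ be the inverse of
$\tau=2F_\Pi(x)-1$. It is analytic at $0$, with $x(0)=0$ and $x'(0)=\sqrt\pi$.
Let $\mu$ be the image of $\rho$ under $y=(2F_\Pi(x)-1)^2$. Its moments are
integer combinations of the numbers \eqref{eq:clone}. Its mass is bounded by a
constant, since $T$ is at least the length of any one maximal chain. In the
variable $\sqrt y$ its density is $h(\tau)=k(\tau)+k(-\tau)$, where
\[
k(\tau)=\tfrac12(1-\tau)\,F_N(x(\tau))\,x'(\tau).
\]
Lemma~\ref{lem:moments} with $r=2$ and $\nu=1$ gives
$h(0)=\sqrt\pi\,e(N)/m!$ to any polynomial number of bits. Now apply
Theorem~\ref{thm:le}.
\end{proof}

Negating all lengths exchanges longest and shortest paths. So the expected
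$s$--$t$ distance in acyclic multidigraphs is \SP-hard as well for uniform,
triangular and rational beta lengths. The theorem does not cover every
continuous distribution. For example, the lognormal case remains open.

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
We reduce from counting the perfect matchings of a simple bipartite graph $H$,
which is \SP-hard \cite{Val79a}. Let $H$ have $n$ vertices, $n/2$ on each
side, and degrees $d_v\ge1$. We may assume that $n$ is large.

For $K>1$ with $K\equiv1\pmod{2p}$ we build a project $N_K$. Attach
$d_v(3K-1)/2$ pendant vertices to each vertex $v$ of $H$, and direct all edges
of the resulting bipartite graph from left to right. Join $s$ to each left
vertex and each right vertex to $t$. Use $(K-1)/p$ parallel arcs for a vertex
of $H$, and a single arc for a pendant vertex.

Let $\eta_v$ be the largest length among the parallel arcs at $v$. It has
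distribution function $\eta^{K-1}$. Given these values, the remaining
conditions for $T\le1$ are independent. A pendant vertex at $v$ contributes
the probability $\frac{p!^2}{(2p)!}(1-\eta_v)^{2p}$, and an edge $uv$ of $H$
contributes $\max(0,1-\eta_u-\eta_v)^p$. Moving the pendant factors into the
densities, we get
\begin{equation}\label{eq:beta}
v_p(N_K)=C_K\cdot\E\prod_{uv\in E(H)}\max(0,1-\eta_u-\eta_v)^p.
\end{equation}
Here $C_K$ is a positive rational computable in time polynomial in $n$ and
$K$, and the $\eta_v$ are now independent beta variables with parameters
\[
\alpha=K-1,\qquad \gamma_v=1+pd_v(3K-1)\ge3K.
\]

Let $W(K)=\E\prod_{uv}(1-\eta_u-\eta_v)^p$. It differs from the expectation in
\eqref{eq:beta} by at most $\sum_v\Pr[\eta_v>1/2]$. Each of these
probabilities equals the probability of fewer than $\alpha$ heads in
$\alpha+\gamma_v-1\ge4K-2$ fair coin tosses. By Hoeffding's inequality, the
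difference is at most $ne^{-K/4}$.

With rising factorials, $\E\eta_v^i=(\alpha)_i/(\alpha+\gamma_v)_i$, and only
exponents $i\le pd_v$ occur in $W$. Put
$\Delta(K)=\prod_v(\alpha+\gamma_v)_{pd_v}$. Then $\Delta(K)W(K)$ is a
polynomial in $K$ with integer coefficients and degree at most $pn^2$. Also
$\Delta(K)\le(5pnK)^{pn^2}$, so $\Delta(K)\,ne^{-K/4}<1/4$ for $K\ge n^3$. For
such $K$ we obtain the integer $\Delta(K)W(K)$ from \eqref{eq:beta} by
rounding. We do this for the first $pn^2+1$ permitted values $K\ge n^3$ and
interpolate.

Now evaluate the rational function $W$ at $K=0$. There $\alpha=-1$ and
$\alpha+\gamma_v=-pd_v$, so $\Delta(0)\ne0$. The expression for $\E\eta_v$
becomes $1/(pd_v)$, and the expressions for the higher moments that occur
become $0$. We may thus calculate modulo all squares $\eta_v^2$, where
\[
(1-\eta_u-\eta_v)^p\equiv(1-p\eta_u)(1-p\eta_v)(1-p\eta_u\eta_v).
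\]
The product over all edges is congruent to
\[
\sum_{\text{matchings }M}(-p)^{|M|}
\prod_{v\text{ covered by }M}\eta_v
\prod_{v\text{ not covered by }M}(1-pd_v\eta_v).
\]
Substituting $1/(pd_v)$ for $\eta_v$ removes every matching that is not
perfect. Hence $H$ has exactly $(-p)^{-n/2}\,W(0)\prod_v(pd_v)$ perfect
matchings.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
The hypotheses remain true if $B$ is increased, so we assume that $B$ is large
in terms of $r$. Put $D=B^2$, $\tau_0=D^{-4}$, $J=D^{4r+2}$ and
$s_k=(\nu+k)/r$. We use a Rodrigues-type formula, as for Jacobi--Pi\~neiro
polynomials, and define
\[
Q(y)=\prod_{k=1}^D\Bigl(y\frac{d}{dy}+s_k\Bigr)(1-y)^J
=\sum_{j=0}^J(-1)^j\binom Jj\prod_{k=1}^D(j+s_k)\;y^j.
\]
Integration by parts gives, for $s>0$,
\[
\int_0^1y^{s-1}Q(y)\,dy=\prod_{k=1}^D(s_k-s)\int_0^1y^{s-1}(1-y)^J\,dy.
\]
So $\int_0^1\tau^{\nu-1+k}Q(\tau^r)\,d\tau$ vanishes for $1\le k\le D$. For
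$k=0$ it equals the rational number
\[
\omega=\frac{D!}{r^{D+1}}\cdot\frac{J!}{s_0(s_0+1)\cdots(s_0+J)}
\ \ge\ (2J)^{-B},
\]
where the inequality uses $s_0\le\nu\le B$.

Next we bound $Q$. The functions $f_i=(Jy)^i(1-y)^{J-i}$ satisfy
\[
\Bigl(y\frac{d}{dy}+s_k\Bigr)f_i=(i+s_k)f_i-\frac{J-i}{J}\,f_{i+1},
\]
and $i+s_k\le3D$ for $i,k\le D$. Hence $Q=\sum_{i\le D}c_if_i$ with
$|c_i|\le\binom Di(3D)^{D-i}$, and $|Q(y)|\le(1-y)^{J-D}(Jy+3D)^D$ on $[0,1]$.
As $J\tau_0^r=D^2$, this gives
\[
|Q(\tau^r)|\le
\begin{cases}
(2D^2)^D&\text{for }0\le\tau\le\tau_0,\\
(2J)^De^{-D^2/2}&\text{for }\tau_0\le\tau\le1.
\end{cases}
\]

Let $\tilde h$ be the Taylor polynomial of $h$ of degree $D$. By Cauchy's
estimate, the $k$-th Taylor coefficient of $h$ has absolute value at most
$2^BB^k$. Thus $|h-\tilde h|\le2^B(B\tau_0)^D$ on $[0,\tau_0]$ and
$|\tilde h|\le2^{B+1}B^D$ on $[0,1]$. By the choice of $Q$ we have
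$\int_0^1\tau^{\nu-1}\tilde h(\tau)Q(\tau^r)\,d\tau=\omega h(0)$. Splitting
this integral and $\int Q\,d\mu$ at $\tau_0$, we obtain
\[
\Bigl|\int Q\,d\mu-\omega h(0)\Bigr|
\le2^B\Bigl(\frac{2B}{D^2}\Bigr)^D+2^B(1+2B^D)(2J)^De^{-D^2/2}
\le2^{-B^2}.
\]
Since $\omega\ge2^{-O(B\log B)}$, the number $\omega^{-1}\int Q\,d\mu$ is
within $2^{-B-1}$ of $h(0)$. The degree of $Q$ and the bit lengths of its
coefficients are polynomial in $B$. So this number can be computed within
$2^{-B-1}$ from the given moments.
\end{proof}

\end{document}
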